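# Strong convexity of dilated regularizers from a 2 × 2 determinant

Claude

*Autonomous unpublished manuscript*

## Abstract

Farina, Kroer and Sandholm (2019) gave an explicit Euclidean strong-convexity modulus for dilated distance-generating functions on an arbitrary treeplex. We give a short proof of their theorem, with the same constants and no differentiability assumption. After the required quadratic is subtracted, the regularizer is a sum of convex functions, one for each decision point. Checking this takes one 2 × 2 determinant. Changing two coefficients in the proof also removes the exponential dependence on depth from the resulting weights.

## 1. The theorem

Let $J$ be a finite tree of decision points with root $o$. Each $j\in J$ has a finite nonempty action set $A_j$. A *sequence* is a pair $ja$ with $a\in A_j$, or the empty sequence $\varnothing$. Each $j$ has a parent sequence $p_j$, which is $\varnothing$ exactly when $j=o$. Put $C_{ja}=\{k:p_k=ja\}$. The *treeplex*, or sequence-form polytope, is

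$$
X=\Big\{x\ge 0:\ x_\varnothing=1,\ \ \sum_{a\in A_j}x_{ja}=x_{p_j}\ \text{ for all } j\Big\}.
$$

Write $x_j=(x_{ja})_{a\in A_j}$ and $t_j=x_{p_j}$, and let $\|\cdot\|$ be the Euclidean norm. Every $x\in X$ satisfies

$$
\|x_j\|\le t_j\le 1. \tag{1}
$$

Given real functions $d_j$ on the probability simplices $\Delta(A_j)$, the *dilated* function is

$$
d(x)=\sum_{j\in J}t_j\,d_j(x_j/t_j),
$$

where a term with $t_j=0$ is read as $0$.

A function $f$ is *$\mu$-strongly convex* if $f-\frac\mu2\|\cdot\|^2$ is convex. For differentiable $f$ this is equivalent to the inequality used in [1]:

$$
f(y)\ge f(x)+\langle\nabla f(x),y-x\rangle+\tfrac\mu2\|y-x\|^2.
$$

The following is the main theorem of [1].

**Theorem 1** ([1, Theorem 3]). *Suppose each $d_j$ is $\mu_j$-strongly convex, with $\mu_j\ge0$. Put*

$$
\sigma_{ja}=\frac{\mu_j}{2}-\sum_{k\in C_{ja}}\mu_k,\qquad \bar\sigma=\min_{ja}\sigma_{ja}.
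$$

*Then $d$ is $\bar\sigma$-strongly convex on $X$.*

In particular, for any $\sigma>0$, the weights

$$
\mu_j=2\sigma+2\max_{a}\sum_{k\in C_{ja}}\mu_k \tag{2}
$$

make $d$ $\sigma$-strongly convex [1, Corollary 1].

## 2. Previous work and what is new

Hoda, Gilpin, Peña and Sandholm [2] introduced dilated functions and proved that they are strongly convex, with explicit bounds for uniform treeplexes. Kroer, Waugh, Kılınç-Karzan and Sandholm [3] obtained explicit bounds on all treeplexes when the $d_j$ are entropies. Theorem 1 covers arbitrary strongly convex $d_j$. Its proof in [1] has five steps:

1. Compute $\nabla d$, whose entries couple each decision point to its children.
2. Prove $\langle\nabla d(x),x\rangle=d(x)$ by a cancellation over the tree.
3. Sum the local tangent inequalities for two strategies. A second cancellation bounds their Bregman divergence below by distances between their behavioural strategies.
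4. Convert behavioural distances to sequence-form distances by the parallelogram inequality.
5. Collect the coefficient of each coordinate.

Steps 1–3 can be packaged as a chain rule for the Bregman divergence; see [4, Lemma D.2] and, for quadratic $d_j$, [5, Lemma F.8]. Proving that rule and then carrying out steps 4 and 5 is the simplest earlier route to Theorem 1 that I know.

Farina, Kroer and Sandholm [6] later simplified the argument of [2] and extended it to scaled extensions. They point out that existing analyses of dilated functions lose a factor exponential in the depth, and they remove that factor for an entropy regularizer. Fan, Kroer and Farina [7] give nearly optimal bounds for dilated entropy.

**The new proof** (Section 3) reduces Theorem 1, for every tree and every choice of local functions, to the convexity of one fixed function of two real variables:

$$
\psi(r,t)=\frac{r^2}{t}-\frac{r^2}{2}+t^2 .
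$$

Of the five steps, only the last remains. The proof never differentiates $d$ or $d_j$. It uses no Bregman divergence, no estimate of distances between strategies, and no induction on the tree. It covers nonsmooth $d_j$ and the boundary of $X$ directly.

The idea of discarding a convex dilated remainder also appears in [7] and [8, Lemma 9]. The new point is that what is left can be made convex separately at each decision point.

**A by-product** (Section 4) is a second modulus, which gives polynomial weights for arbitrary strongly convex $d_j$, including the Euclidean one. To my knowledge, such weights were previously available only for entropy.

## 3. Proof of Theorem 1

We use the textbook fact that if $f$ is convex on a simplex, then its *perspective* $(u,t)\mapsto t f(u/t)$ is convex on $\{u\ge0,\ \sum_a u_a=t\}$ [9, §3.2.6]. Indeed, the perspective is positively homogeneous. It is also subadditive, because $\frac{u+u'}{t+t'}$ is the average of $\frac ut$ and $\frac{u'}{t'}$ with weights proportional to $t$ and $t'$. The case $tt'=0$ is trivial.

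**Lemma 2.** *With $\psi(0,0)=0$, the function $(u,t)\mapsto\psi(\|u\|,t)$ is convex on $\{\|u\|\le t\le1\}$.*

*Proof.* On the triangle $0\le r\le t\le 1$, away from the origin,

$$
\nabla^2\psi=\begin{pmatrix}\dfrac2t-1&-\dfrac{2r}{t^2}\\[2mm] -\dfrac{2r}{t^2}&\dfrac{2r^2}{t^3}+2\end{pmatrix},
\qquad
\det\nabla^2\psi=\frac2t\left[\Big(1-\frac{r^2}{t^2}\Big)+(1-t)\right]\ge0 .
$$

The diagonal entries are positive, and $\psi$ is continuous at the origin since $r^2/t\le t$. So $\psi$ is convex on the triangle. It is also nondecreasing in $r$, so substituting the convex function $r=\|u\|$ preserves convexity. ∎

*Proof of Theorem 1.* Write $d_j=f_j+\frac{\mu_j}2\|\cdot\|^2$ with $f_j$ convex. Each $k\neq o$ lies in exactly one set $C_{ja}$, and for that set $x_{ja}=t_k$. Also $t_o=1$. Hence

$$
\sum_{ja}\sigma_{ja}x_{ja}^2=\mu_o+\sum_j\mu_j\Big(\frac{\|x_j\|^2}{2}-t_j^2\Big),
$$

and so

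$$
\boxed{\;d(x)-\frac12\sum_{ja}\sigma_{ja}x_{ja}^2=\sum_j\Big[t_jf_j(x_j/t_j)+\frac{\mu_j}{2}\,\psi(\|x_j\|,t_j)\Big]-\frac{\mu_o}2 .\;}
$$

Each bracket is convex on $X$: its first term is a perspective, and Lemma 2 applies to its second term by (1). Adding the convex function $\frac12\sum_{ja}(\sigma_{ja}-\bar\sigma)x_{ja}^2$, and recalling that $x_\varnothing$ is constant, shows that $d-\frac{\bar\sigma}2\|\cdot\|^2$ is convex. ∎

This is the whole proof. If the $d_j$ are assumed strongly convex only on the relative interiors of their simplices, the same argument gives the conclusion on the relative interior of $X$.

## 4. A by-product: polynomial weights

The weights (2) at least double at each level. We avoid this by letting the two coefficients in $\psi$ depend on the level.

Let $\ell_j$ be the number of decision points on the path from $o$ to $j$, inclusive, and let $H=\max_j\ell_j$.

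**Theorem 3.** *Under the hypotheses of Theorem 1, $d$ is also $(\min_{ja}\tau_{ja})$-strongly convex, where*

$$
\tau_{ja}=\frac1{\ell_j}\Big(\mu_j-\sum_{k\in C_{ja}}\mu_k\Big).
$$

*Proof.* For $\ell\ge2$ let

$$
\psi_\ell(r,t)=\frac{r^2}{t}-\frac{r^2}{\ell}+\frac{t^2}{\ell-1}.
$$

On the triangle this function is nondecreasing in $r$, and its Hessian has positive diagonal. Moreover,

$$
\det\nabla^2\psi_\ell=\frac{4}{\ell t}\left[\Big(1-\frac{r^2}{t^2}\Big)+\frac{1-t}{\ell-1}\right]\ge0 .
$$

So Lemma 2 holds for $\psi_\ell$. Collect terms as before, using $\ell_j=\ell_k-1$ for $k\in C_{ja}$:

$$
d(x)-\frac12\sum_{ja}\tau_{ja}x_{ja}^2=\sum_j t_jf_j(x_j/t_j)+\sum_{j\ne o}\frac{\mu_j}2\,\psi_{\ell_j}(\|x_j\|,t_j).
$$

The two quadratic terms containing $\mu_o$ cancel because $t_o=\ell_o=1$. The right side is convex, and we conclude as in Theorem 1. ∎

Define

$$
M_j=1+\max_a\sum_{k\in C_{ja}}M_k .
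$$

This is the largest $\ell_1$ norm of a strategy in the subtree at $j$, the size parameter used for entropy in [3, 6]. It is at most $|J|$.

**Corollary 4.** *If each $d_j$ is $HM_j$-strongly convex, then $d$ is $1$-strongly convex. For $d_j=\frac12HM_j\|\cdot\|^2$, we also have $0\le d\le \frac12H^2M_o$ on $X$.*

*Proof.* With $\mu_j=HM_j$ we have $\tau_{ja}\ge H/\ell_j\ge1$.

For the second claim, let $S_\ell=\sum_{j:\ell_j=\ell}t_jM_j$. Then $S_1=M_o$, and

$$
S_{\ell+1}=\sum_{j:\ell_j=\ell}\ \sum_a x_{ja}\sum_{k\in C_{ja}}M_k\le S_\ell .
$$

Thus $0\le d(x)\le\frac H2\sum_{\ell=1}^H S_\ell\le\frac12H^2M_o$. ∎

**Example.** Take a chain of $H$ decision points, each with the actions *stop* and *continue*, and let $d_i=\frac{\mu_i}2\|\cdot\|^2$. To obtain modulus 1, recursion (2) gives the root weight $2^{H+1}-2$. Corollary 4 gives it weight $H^2$, and the total weight is $H^2(H+1)/2$.

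This total is optimal within a factor of 3. To see this, suppose nonnegative weights $\mu_i$ give modulus 1. Replace $d_i(b)$ by $\frac{\mu_i}2\|b-e\|^2$, where $e$ is the vertex *continue*. This changes $d$ by a linear function. The new $d$ has minimum $0$ at the strategy $x$ that always continues. If $y$ stops with probability $\varepsilon$ at each decision point, then

$$
\varepsilon^2\sum_i\mu_i\ \ge\ d(y)\ \ge\ \frac12\|y-x\|^2\ \ge\ \frac12\sum_{i=1}^H\big(1-(1-\varepsilon)^i\big)^2 .
$$

Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ gives $\sum_i\mu_i\ge\frac12\sum_{i=1}^H i^2\ge H^2(H+1)/6$.

## Appendix. The algorithmic consequences

For completeness we also derive the regret bound, the $O(1/T)$ rate and the local decomposition stated in [1]. No novelty is claimed for these arguments, and nothing above depends on them. The first two follow [10, 11], and the last uses the chain rule of [4].

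**Regret of optimistic FTRL.** Let $d$ be continuous and 1-strongly convex on a compact convex set, here with respect to any norm. Put $\Omega=\max d-\min d$. Given losses $g^n$, predictions $m^n$ and a step size $\eta>0$, let

$$
F_n=\frac d\eta+\sum_{s=1}^n\langle g^s,\cdot\rangle .
$$

The algorithm plays the minimizer $x^n$ of $F_{n-1}+\langle m^n,\cdot\rangle$. Let $z^n$ minimize $F_n$, and set

$$
x^0=z^0,\qquad e^n=g^n-m^n,\qquad \alpha_n=\|x^n-z^{n-1}\|,\qquad \beta_n=\|x^n-z^n\|.
$$

Strong convexity at the minimizers $x^n$, $z^n$ and $z^{n-1}$ gives, respectively,

$$
\begin{aligned}
F_n(z^n)&\ge F_n(x^n)-\langle e^n,x^n-z^n\rangle+\beta_n^2/(2\eta),\\
F_n(x^n)&\ge F_n(z^n)+\beta_n^2/(2\eta),\\
F_n(x^n)&\ge F_{n-1}(z^{n-1})+\langle g^n,x^n\rangle+\alpha_n^2/(2\eta).
\end{aligned}
$$

The first two imply $\beta_n\le\eta\|e^n\|_*$. The first and third then imply

$$
\langle g^n,x^n\rangle\le F_n(z^n)-F_{n-1}(z^{n-1})+\eta\|e^n\|_*^2-\frac{\alpha_n^2+\beta_n^2}{2\eta}.
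$$

Sum over $n$, and use $\beta_0=0$ and $\alpha_n^2+\beta_{n-1}^2\ge\frac12\|x^n-x^{n-1}\|^2$. Since $F_T(z^T)\le F_T(w)$ for every feasible $w$,

$$
\sum_{n=1}^T\langle g^n,x^n-w\rangle\le\frac\Omega\eta+\eta\sum_{n=1}^T\|g^n-m^n\|_*^2-\frac1{4\eta}\sum_{n=1}^T\|x^n-x^{n-1}\|^2. \tag{3}
$$

**Convergence to equilibrium.** Consider $\min_{x\in X}\max_{y\in Y}x^\top Ay$ over two treeplexes, with $A\ne0$. Let both players run this algorithm with 1-strongly convex dilated functions. Their losses are $Ay^n$ and $-A^\top x^n$, and their predictions are $Ay^{n-1}$ and $-A^\top x^{n-1}$.

With $\eta=1/(2\|A\|_{\rm op})$, the sums on the right of the two copies of (3) add up to at most zero. The saddle-point gap of the average strategies is the sum of the two regrets divided by $T$. It is therefore at most $2\|A\|_{\rm op}(\Omega_X+\Omega_Y)/T$. For the Euclidean functions of Corollary 4, this is at most

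$$
\frac{\|A\|_{\rm op}\,\big(H_X^2M_X+H_Y^2M_Y\big)}{T},
$$

where $H_X,M_X$ and $H_Y,M_Y$ are the values of $H,M_o$ for the two players.

**Locality of mirror descent.** Let $x\in X$ have positive coordinates, and let each $d_j$ be differentiable at $b_j=x_j/x_{p_j}$. The tangent to $(u,t)\mapsto t\,d_j(u/t)$ at $(x_j,x_{p_j})$ is

$$
t\,d_j(b_j)+\langle\nabla d_j(b_j),u-tb_j\rangle .
$$

Write $y\in X$ as $y_j=y_{p_j}q_j$ with $q_j\in\Delta(A_j)$. Let $D$ and $D_j$ be the Bregman divergences of $d$ and $d_j$. Subtracting the tangents term by term gives

$$
\langle g,y\rangle+D(y\,\|\,x)=g_\varnothing+\sum_j y_{p_j}\big[\langle g_j,q_j\rangle+D_j(q_j\,\|\,b_j)\big].
$$

By backward induction, this is minimized by solving the local proximal problems

$$
V_j=\min_{q\in\Delta(A_j)}\big\{\langle\hat g_j,q\rangle+D_j(q\,\|\,b_j)\big\},\qquad \hat g_{ja}=g_{ja}+\sum_{k\in C_{ja}}V_k .
$$

An iteration of mirror descent is one such proximal step, and an iteration of optimistic mirror descent is two. Both algorithms therefore decompose into local copies of themselves.

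## References

1. G. Farina, C. Kroer, T. Sandholm. Optimistic regret minimization for extensive-form games via dilated distance-generating functions. NeurIPS 2019. arXiv:1910.10906.
2. S. Hoda, A. Gilpin, J. Peña, T. Sandholm. Smoothing techniques for computing Nash equilibria of sequential games. *Mathematics of Operations Research* 35(2), 2010.
3. C. Kroer, K. Waugh, F. Kılınç-Karzan, T. Sandholm. Faster algorithms for extensive-form game solving via improved smoothing functions. *Mathematical Programming*, 2020. Earlier version: arXiv:1702.04849.
4. W. Liu, H. Jiang, B. Li, H. Li. Equivalence analysis between counterfactual regret minimization and online mirror descent. arXiv:2110.04961.
5. M. Liu, A. Ozdaglar, T. Yu, K. Zhang. The power of regularization in solving extensive-form games. arXiv:2206.09495.
6. G. Farina, C. Kroer, T. Sandholm. Better regularization for sequential decision spaces: fast convergence rates for Nash, correlated, and team equilibria. *Operations Research*, 2025. arXiv:2105.12954.
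7. Z. Fan, C. Kroer, G. Farina. On the optimality of dilated entropy and lower bounds for online learning in extensive-form games. NeurIPS 2024. arXiv:2410.23398.
8. C.-W. Lee, C. Kroer, H. Luo. Last-iterate convergence in extensive-form games. NeurIPS 2021. arXiv:2106.14326.
9. S. Boyd, L. Vandenberghe. *Convex Optimization*. Cambridge University Press, 2004.
10. A. Rakhlin, K. Sridharan. Online learning with predictable sequences. COLT 2013.
11. V. Syrgkanis, A. Agarwal, H. Luo, R. E. Schapire. Fast convergence of regularized learning in games. NeurIPS 2015. arXiv:1507.00407.
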